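\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The Strauss conjecture for data in unweighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical power for semilinear wave equations whose data are small in the translation invariant space $W^{k,r}(\R^n)$, for all $n\ge2$ and all powers up to the conformal one. It is the largest of the Strauss exponent, the scaling exponent $(n+r)/(n-r)$, and a third exponent, $1+4r/((n-1)r+2)$, which matters only when $n\ge 8$. All borderline cases are decided. The main tool is a class of weighted Strichartz estimates in which the weight is an average over light cones, with vertices distributed according to the data.
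\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Strauss conjecture for initial data that are small in a norm with no spatial weight. In every dimension, and for every power up to the conformal one, we decide for which $r$ smallness in $W^{k,r}(\R^n)$, with $k$ large, guarantees a global solution. The Strauss exponent remains critical for an interval of values of $r$. Beyond that interval one meets the obstruction due to scaling and, in high dimensions, a further one.

Let $n\ge2$ and $\Box=\partial_t^2-\Delta$. The problem is
\begin{equation}\label{nlw}
\Box u=F_p(u),\qquad u(0,\cdot)=f,\qquad \partial_tu(0,\cdot)=g,
\end{equation}
where $F_p\in C^1(\R)$ satisfies
\begin{equation}\label{Fp}
|F_p(u)|\lesssim|u|^p,\qquad |F_p'(u)|\lesssim|u|^{p-1}.
\end{equation}
By a global solution we mean a function $u\in L^{p+1}_{\rm loc}([0,\infty)\times\R^n)$ that solves \eqref{nlw} in the sense of distributions.

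For compactly supported data the critical power is the positive root $p_c$ of
\[
(n-1)p^2-(n+1)p-2=0 .
\]
This was proved by John \cite{John} for $n=3$ and conjectured in general by Strauss \cite{Strauss}. Global existence for $p>p_c$ is due to \cite{G1} ($n=2$), \cite{Zh95} ($n=4$), \cite{LS96} ($n\le8$), and \cite{GLS}, \cite{Tataru} (all $n$). Blow-up for $p\le p_c$ is due to \cite{John}, \cite{G2}, \cite{Sideris}, \cite{Schaeffer}, \cite{YZ}, and \cite{Zh07}. Later work relaxed the support condition to decay or to angular regularity; see, e.g., \cite{Asakura}, \cite{FW}, \cite{HMSSZ}. All of these existence theorems measure the data relative to a fixed origin. Their smallness threshold deteriorates when the data are spread out.

Less is known under translation invariant hypotheses. For $p\ge\frac{n+3}{n-1}$ there is the theory in the scale invariant $L^2$ Sobolev space \cite{LS95}. Below this power, the available results rest on $L^p$--$L^q$ decay estimates, and they stop short of $p_c$. When $n=3$, so that $p_c=1+\sqrt2\approx2.414$, the method of Strauss \cite{Strauss} requires $p>(5+\sqrt{33})/4\approx2.686$. The refinements of Mochizuki and Motai \cite{MM1,MM2}, Pecher \cite{Pecher}, and Ribaud and Youssfi \cite{RY} require $p>(4+\sqrt{13})/3\approx2.535$. For related questions see \cite{AP} (null forms, with data localized near several points) and \cite{RS} ($L^r$ data with $r>2$). By contrast, for the heat equation \cite{Weissler} and the damped wave equation \cite{IO}, \cite{IIOW} there is a well-known critical power for $L^r$ data, namely $1+2r/n$. To our knowledge, its counterpart for \eqref{nlw} had not been found. It is given by the following theorem.

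\begin{thm}\label{main}
Let $n\ge2$, $1\le r<\infty$, and $1<p\le\frac{n+3}{n-1}$. Suppose that $r<n$ and
\begin{equation}\label{cond}
p>p_c,\qquad p\ge\frac{n+r}{n-r},\qquad p\ge1+\frac{4r}{(n-1)r+2}.
\end{equation}
Then \eqref{nlw} has a unique global solution for all data that are sufficiently small in $W^{2n+3,r}(\R^n)$. In every other case, and for every $k$, there are data in $C_0^\infty$, arbitrarily small in $W^{k,r}(\R^n)$, for which $\Box u=|u|^p$ has no global solution.
\end{thm}

For instance, when $n=3$ the critical power is $1+\sqrt2$ for $1\le r\le3(\sqrt2-1)$, and it is $\frac{3+r}{3-r}$ for $3(\sqrt2-1)\le r\le\frac32$. The third exponent in \eqref{cond} is strictly the largest precisely when
\[
p_c<r<\frac{2(n-1)}{n+1},
\]
and such $r$ exist if and only if $n\ge8$. The examples responsible for it consist of about $R$ unit bumps scattered in a ball of radius $R$. Their wave fronts fill a space-time region of size $R$ with little overlap. We have not tried to minimize the number of derivatives, and we do not treat powers above the conformal one.

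The existence proof starts from the weighted Strichartz estimate of Georgiev, Lindblad, and Sogge \cite{GLS}, whose weight is tied to one light cone. We average that estimate over the position of the vertex, with respect to an arbitrary probability measure, and interpolate the result with the unweighted Strichartz estimate. (For one cone, such an interpolation is already noted in \cite{GLS}.) The constants do not depend on the measure, so we may choose it after seeing the data. We take it proportional to the $r$-th power of a maximal function of the data. To place the free wave in the resulting space, we interpolate between a space-time $L^2$ bound and a weighted $L^\infty$ bound. This way of producing weighted estimates is used, with powers of $|x|$ as weights, in \cite{FW}, \cite{HMSSZ}, and \cite{LMSTW}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$, $F_p$, and the exponents involved. A prime denotes the conjugate exponent, and $\la x\ra=(1+|x|^2)^{1/2}$. For dyadic $T\ge1$ we let $S_T=[T,2T)\times\R^n$. Sums over $\ell$ and $T$ are dyadic. We set
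\[
q_c=\frac{2(n+1)}{n-1},\qquad d(q)=\frac{n+1}q-\frac{n-1}2,\qquad \gamma(q)=\frac1q-d(q)=\frac{n-1}2-\frac nq,
\]
and
\[
a=\frac2{p-1},\qquad b=a-\frac{n-1}2,\qquad s=\frac nr-1-a .
\]
Then $pa=a+2$, and $p\le\frac{n+3}{n-1}$ means $b\ge0$. The three conditions in \eqref{cond} become
\begin{equation}\label{cond2}
b<\frac1p,\qquad s\ge0,\qquad b\le\frac1r ,
\end{equation}
the second of which forces $r<n$. Interpolation always refers to the Riesz--Thorin theorem with change of weights \cite{Stein}: reciprocals of exponents are averaged arithmetically, and weights and constants geometrically.

\section{The wave operator and estimates on a single light cone}

Let $K$ denote convolution with the forward fundamental solution of $\Box$. Then \eqref{nlw} reads $u=u_0+KF_p(u)$, where $u_0$ is the free wave with the given data. We recall the estimates of Strichartz \cite{Str70,Str77}:
\begin{gather}
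\|e^{\pm it|D|}h\|_{L^{q_c}(\R^{1+n})}\lesssim\|h\|_{\dot H^{1/2}},\qquad \|KF\|_{L^{q_c}(\R^{1+n})}\lesssim\|F\|_{L^{q_c'}(\R^{1+n})},\label{stri}\\
\bigl\||D|^{-1}\sin(t|D|)h\bigr\|_{L^{q_c}(\R^n)}\lesssim|t|^{-2/q_c}\|h\|_{L^{q_c'}(\R^n)}.\label{disp}
\end{gather}
Using \eqref{stri} for $R\le2$ and \eqref{disp} for $R\ge4$, we get
\begin{equation}\label{stri2}
\|KF\|_{L^{q_c}(S_R)}\lesssim R^{-1/q_c}\|F\|_{L^{q_c'}}\qquad\text{if $F$ is supported in }S_1 .
\end{equation}
We also recall the stationary phase bound
\begin{equation}\label{sp}
\Bigl|\int e^{i(x\cdot\xi\pm\tau|\xi|)}m(\xi)\,d\xi\Bigr|\le C_L\la\tau\ra^{-\frac{n-1}2}\la\tau-|x|\ra^{-L},\qquad\tau\ge0 .
\end{equation}
It holds for every $L$, uniformly for radial $m$ in a bounded subset of $C_0^\infty(\{\frac14<|\xi|<4\})$.

\begin{lem}\label{uniq}
Let $p\le\frac{n+3}{n-1}$. If the data of two global solutions agree on the base of a backward light cone $\Gamma$, then the solutions agree in $\Gamma$.
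\end{lem}

\begin{proof}
Interpolating \eqref{stri} with the $L^2$ energy bound shows that $K$ maps $L^{q'}$ to $L^q$ on unit time intervals for $2\le q\le q_c$. This includes $q=p+1$. Suppose that $u=\tilde u$ in $\Gamma\cap\{t<t_0\}$, and let $\Gamma'=\Gamma\cap\{t_0<t<t_0+h\}$ with $h\le 1$. By the support property of $K$,
\[
\|u-\tilde u\|_{L^{p+1}(\Gamma')}\lesssim\bigl\||u|+|\tilde u|\bigr\|^{p-1}_{L^{p+1}(\Gamma')}\|u-\tilde u\|_{L^{p+1}(\Gamma')} .
\]
Thus $u=\tilde u$ in $\Gamma'$ for some $h>0$ independent of $t_0$, and we iterate.
\end{proof}

The estimate on which we build is \cite[Theorem 1.2]{GLS}. It states that if $n\ge2$, $2\le q\le q_c$, $\gamma_1<\gamma(q)$, $\gamma_2>1/q$, and $F$ vanishes for $t-|x|\le1$, then
\begin{equation}\label{gls}
\|(t^2-|x|^2)^{\gamma_1}KF\|_{L^q}\lesssim\|(t^2-|x|^2)^{\gamma_2}F\|_{L^{q'}} .
\end{equation}
We need a version for sources in a thin shell that loses nothing as the shell shrinks.

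\begin{lem}\label{single}
Let $\frac{2n}{n-1}<q<q_c$ and $\delta>0$. If $0<\ell\le2$ and $F$ is supported in $S_1\cap\{0<t-|x|<\ell\}$, then for $R\ge1$,
\[
\bigl\|(1-|x|/t)_+^{\gamma(q)+\delta}KF\bigr\|_{L^q(S_R)}\lesssim R^{\delta-2\gamma(q)}\,\ell^{1/q}\|F\|_{L^{q'}} .
\]
\end{lem}

\begin{prf}
\end{prf}
\begin{proof}
Note that $\gamma(q)>0$. The function $F(\ell(t-1),\ell x)$ is supported where $1<t-|x|<2$ and $t^2-|x|^2\lesssim1/\ell$. Apply \eqref{gls} to it with $\gamma_1=\gamma(q)-\eta>0$ and $\gamma_2=1/q+\eta$. Undoing the change of variables gives
\[
\|((t+\ell)^2-|x|^2)^{\gamma_1}KF\|_{L^q}\lesssim\ell^{2d(q)+2\gamma_1-\gamma_2}\|F\|_{L^{q'}} .
\]
The exponent of $\ell$ is $1/q-3\eta$. Since $KF$ is supported in $\{|x|\le t\}$, it follows that for all small $\eta>0$,
\begin{equation}\label{lossy}
\bigl\|(1-|x|/t)_+^{\gamma(q)}KF\bigr\|_{L^q(S_R)}\lesssim R^{2\eta-2\gamma(q)}\ell^{1/q-3\eta}\|F\|_{L^{q'}} .
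\end{equation}
This proves the lemma when $\ell>1/4$.

To remove the factor $\ell^{-3\eta}$ we compare shells of different thickness. For $\ell\le1/2$ and a function $\phi$ on $[1,2)\times(0,1)\times\Sp^{n-1}$, define $E_\ell\phi$ on the shell by
\[
E_\ell\phi\bigl(t,(t-\ell z)\nu\bigr)=\ell^{-1}(t-\ell z)^{1-n}\phi(t,z,\nu),
\]
and let it vanish elsewhere. Then $\|E_\ell\phi\|_{L^{q'}}\approx\ell^{-1/q}\|\phi\|_{L^{q'}}$. For $\ell\le1/4$ and $\zeta\in C_0^\infty(\R^n)$, the fundamental theorem of calculus gives
\begin{align*}
\Bigl|\int(E_\ell-E_{2\ell})\phi\cdot\zeta\,dx\Bigr|&=\Bigl|\iint\phi\,\bigl[\zeta((t-\ell z)\nu)-\zeta((t-2\ell z)\nu)\bigr]dz\,d\nu\Bigr|\\
&\lesssim\ell^{1/2}\|\phi(t)\|_{L^2}\|\zeta\|_{H^1}.
\end{align*}
The operator $|D|^{-1}\sin(\tau|D|)$ maps $H^{-1}$ to $L^2$ with norm $O(\la\tau\ra)$. Hence
\[
\|K(E_\ell-E_{2\ell})\phi\|_{L^2(S_R)}\lesssim R^{3/2}\ell^{1/2}\|\phi\|_{L^2}.
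\]
We interpolate this with \eqref{lossy} at an exponent $\tilde q$ slightly larger than $q$, so that $\frac1q=\frac{1-\theta}{\tilde q}+\frac\theta2$ with $\theta>0$ small. Taking $\eta\le\theta/12$, we obtain
\[
\bigl\|(1-|x|/t)_+^{\gamma(q)+\delta}K(E_\ell-E_{2\ell})\phi\bigr\|_{L^q(S_R)}\lesssim R^{\delta-2\gamma(q)}\ell^{\theta/4}\|\phi\|_{L^{q'}} .
\]
Now write $F=E_\ell\phi$ and choose $J$ with $2^J\ell\in(\frac14,\frac12]$. Then
\[
F=E_{2^J\ell}\phi+\sum_{0\le j<J}(E_{2^j\ell}-E_{2^{j+1}\ell})\phi .
\]
The first term is covered by \eqref{lossy}, and the bounds for the others form a geometric series.
\end{proof}

\section{Weighted Strichartz estimates}

In this section we replace the single cone by an arbitrary distribution of cones.

\subsection{The weights}
Let $\mu$ be a probability measure on $\R^n$ with full support, and let $0<\sigma<1$. Put $w_y(t,x)=(1-|x-y|/t)^{-\sigma}$ if $|x-y|<t$, and $w_y=0$ otherwise. Define
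\[
M(t,x)=\int w_y(t,x)\,d\mu(y),\qquad A_\ell(t,x)=\{y:\ 0<t-|x-y|<\ell\}.
\]
We call a weight $\omega$ on $\{t\ge1\}$ \emph{admissible} if on each $S_T$
\begin{equation}\label{adm}
t^{-n}M\le\omega\le C_0\,T^{1-n}\sum_{\ell\le2T}\frac1\ell\int_{A_\ell(t,x)}c_{T,\ell}(y)\,d\mu(y),
\end{equation}
for some functions $c_{T,\ell}\ge0$ with $\sum_\ell c_{T,\ell}\le1$. Constants below may depend on $\sigma$ and $C_0$, but not otherwise on $\mu$ or $\omega$. Sorting the points $y$ by the dyadic size of $t-|x-y|$ shows that $t^{-n}M$ is itself admissible, with $c_{T,\ell}$ a multiple of $(\ell/T)^{1-\sigma}$.

For an admissible weight, we set
\begin{equation}\label{norm}
\|v\|_{\alpha,\beta,q}=\sup_{T\ge1}T^{\alpha-n\beta-\frac1q}\bigl\|\omega^{\frac1q-\beta}v\bigr\|_{L^q(S_T)} .
\end{equation}
The $T$-th term is the $L^q$ norm of $T^{\alpha-n\beta}\omega^{-\beta}v$ with respect to $T^{-1}\omega\,dx\,dt$ on $S_T$. By \eqref{adm}, this measure has bounded total mass. Therefore
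\begin{equation}\label{mono}
\|v\|_{\alpha,\beta,q}\lesssim\|v\|_{\alpha,\beta,\bar q}\qquad\text{if }q\le\bar q .
\end{equation}

\subsection{Weighted Strichartz estimates}
Our main inhomogeneous estimate is the following.

\begin{thm}\label{wStri}
Let $2\le q<q_c$, and suppose that
\begin{equation}\label{hyp}
\beta_1>\frac1q,\quad\beta_2<1,\quad\frac2{n+1}<\beta_2-\beta_1<1-(n-1)\Bigl(\frac12-\frac1q\Bigr),\quad\alpha<\frac{n-1}2+\beta_1 .
\end{equation}
If $\sigma$ is close enough to $1$, then for every $\mu$, every admissible $\omega$, and every $F$ supported in $\{t\ge1\}$,
\[
\|KF\|_{\alpha,\beta_1,q}\lesssim\|F\|_{\alpha+2,\beta_2,q'} .
\]
\end{thm}

The theorem will follow by interpolation between \eqref{stri2} and an averaged form of Lemma \ref{single}.

\begin{lem}\label{avg}
Let $\frac{2n}{n-1}<q<q_c$, $\gamma(q)/\sigma<\kappa\le1/q$, and $\delta>0$. If $F$ is supported in $S_1$, then
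\[
\|M^{-\kappa}KF\|_{L^q(S_R)}\lesssim R^{\delta-2\gamma(q)}\|\omega^{-1/q}F\|_{L^{q'}} .
\]
\end{lem}

\begin{proof}
We may assume that $\gamma(q)+\delta\le\sigma\kappa$. Let $\pi$ be the measure $c_{1,\ell}(y)\,d\mu(y)$ on pairs $\lambda=(y,\ell)$. Its marginal in $y$ is at most $\mu$. Let $e_\lambda$ be $\ell^{-1}$ times the indicator of $S_1\cap\{0<t-|x-y|<\ell\}$, and let $\bar\omega=\int e_\lambda\,d\pi$. Then $\omega\le C_0\bar\omega$ on $S_1$.

We write $F=\int F_\lambda\,d\pi$ with $F_\lambda=Fe_\lambda/\bar\omega$. Since $(\ell^{1/q}e_\lambda)^{q'}=e_\lambda$,
\[
\int\bigl(\ell^{1/q}\|F_\lambda\|_{L^{q'}}\bigr)^{q'}d\pi=\iint|F|^{q'}\bar\omega^{1-q'}dx\,dt\lesssim\|\omega^{-1/q}F\|_{L^{q'}}^{q'} .
\]
By Lemma \ref{single}, translated by $y$, we have $KF_\lambda=w_y^\kappa h_\lambda$ with
\[
\|h_\lambda\|_{L^q(S_R)}\lesssim R^{\delta-2\gamma(q)}\ell^{1/q}\|F_\lambda\|_{L^{q'}} .
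\]
As $\kappa q\le1$, the inequalities of H\"older and Jensen give, pointwise,
\[
|KF|\le\Bigl(\int w_y^{\kappa q}\,d\mu\Bigr)^{1/q}\|h_\lambda\|_{L^{q'}(d\pi)}\le M^\kappa\|h_\lambda\|_{L^{q'}(d\pi)} .
\]
We take the norm in $L^q(S_R)$ and use Minkowski's inequality, which applies because $q\ge q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wStri}]
Choose $\beta_0<\beta_1$ so that \eqref{hyp} still holds with $\beta_0$ in place of $\beta_1$. Define $\bar q$ by
\[
\beta_2-\beta_0=1-(n-1)\Bigl(\frac12-\frac1{\bar q}\Bigr).
\]
Then $q<\bar q<q_c$, and by \eqref{mono} it is enough to prove the theorem with $\bar q$ in place of $q$. Set
\[
d=d(\bar q),\qquad\kappa_0=\beta_0-\frac1{\bar q},\qquad\kappa_1=\beta_1-\frac1{\bar q},\qquad\kappa_2=\beta_2-\frac1{\bar q'} .
\]
We have $\kappa_0>0$, $\kappa_2=\kappa_0+d$, and $\kappa_2<1/\bar q$. As $\beta_0\to\beta_1$, the number $d$ has a positive limit. We can therefore fix $\beta_0$ so that $\kappa_1\le\kappa_2$. We then require $\sigma\kappa_1>\kappa_0$.

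Define $\theta$ and $q_1$ by
\[
\frac\theta{q_1}=\kappa_2,\qquad\frac1{\bar q}=\frac\theta{q_1}+\frac{1-\theta}{q_c} .
\]
Thus $\theta=q_c\bigl(\kappa_2-\frac d{n+1}\bigr)$. From $0<d<\kappa_2<1/\bar q$ we get $0<\theta<1$ and $\frac{2n}{n-1}<q_1<q_c$. Since $d(\cdot)$ is affine in $1/q$ and vanishes at $q_c$, we also have $\theta\gamma(q_1)=\kappa_2-d=\kappa_0$. So Lemma \ref{avg} applies with exponent $q_1$ and $\kappa=\kappa_1/\theta$. We interpolate it with \eqref{stri2} and note that
\[
-2\kappa_0-\frac{1-\theta}{q_c}=d-\beta_0 .
\]
For $F$ supported in $S_1$ and any $\delta>0$, the result is
\[
\|M^{-\kappa_1}KF\|_{L^{\bar q}(S_R)}\lesssim R^{d-\beta_0+\delta}\|\omega^{-\kappa_2}F\|_{L^{\bar q'}} .
\]
On $S_R$ we have $\omega^{-\kappa_1}\lesssim R^{n\kappa_1}M^{-\kappa_1}$. Hence
\begin{equation}\label{offdiag}
R^{\alpha-n\beta_1-1/\bar q}\|\omega^{-\kappa_1}KF\|_{L^{\bar q}(S_R)}\lesssim R^{\alpha-\frac{n-1}2-\beta_0+\delta}\|\omega^{-\kappa_2}F\|_{L^{\bar q'}} ,
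\end{equation}
and the power of $R$ on the right is negative for small $\delta$.

For a source supported in $S_T$, we replace $F$ by $T^{\alpha+2}F(T\,\cdot)$, $\omega$ by $T^n\omega(T\,\cdot)$, and $\mu$ by its image under $y\mapsto y/T$. This preserves \eqref{adm} and shifts the terms in \eqref{norm}. So \eqref{offdiag} shows that the part of $F$ in $S_T$ contributes at most $CR^{-c}\|F\|_{\alpha+2,\beta_2,\bar q'}$ to the term of $\|KF\|_{\alpha,\beta_1,\bar q}$ with index $RT$, for some $c>0$. It contributes nothing to earlier terms. Summing the geometric series finishes the proof.
\end{proof}

\section{The Strauss conjecture for unweighted data}

We now prove the first half of Theorem \ref{main}, in the following form.

\begin{thm}\label{exist}
Assume \eqref{Fp}, \eqref{cond2}, and $b\ge0$. There is an $\ve>0$, depending only on $n$, $p$, $r$, and $F_p$, such that \eqref{nlw} has a unique global solution whenever
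\[
\|f\|_{W^{2n+3,r}}+\|g\|_{W^{2n+3,r}}\le\ve .
\]
It belongs to $L^{p+1}([0,T]\times\R^n)$ for every $T$.
\end{thm}

Uniqueness follows from Lemma \ref{uniq}. If $b=0$, then $p+1=q_c$ and $r\le\frac{2n}{n+1}$. In that case the data are small in $\dot H^{1/2}\times\dot H^{-1/2}$, and \eqref{stri} gives the classical contraction in $L^{q_c}$. We assume from now on that $b>0$, which implies $r<2$.

When $r=1$, all of the inequalities in \eqref{cond2} are strict. Indeed $a<\frac{n-1}2+\frac1p<n-1$, where we use $p_c>2$ if $n=2$. We can then increase $r$ slightly, at the cost of one derivative. So we may assume that $1<r<2$ and that the data are small in $W^{2n+2,r}$.

\subsection{Setting}
In this section the data are prescribed at $t=1$. We assume that they are nonzero, and we put
\[
G=|(1-\Delta)^{n+1}f|+|(1-\Delta)^{n+1}g|,\qquad v_\ell=\bigl(\ell^{-n}\la\,\cdot/\ell\ra^{-n-1}\bigr)*G,\qquad G^*=\sup_{\ell\ge1}v_\ell .
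\]
The function $G^*$ is bounded and positive. By the Hardy--Littlewood maximal theorem, $\ve_0:=\|G^*\|_{L^r}\lesssim\ve$. Our measure is
\[
d\mu=\ve_0^{-r}(G^*)^r\,dy .
\]
As its density is bounded, $t^{-n}M$ is bounded. We also record that
\begin{equation}\label{slow}
v_\ell(y)\lesssim\la(y-y')/\ell\ra^{n+1}v_\ell(y') .
\end{equation}

Next we decompose the free wave on a fixed $S_T$. Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. If $T=1$, let $\chi_1=1$. Otherwise let
\[
\chi_1=1-\chi(2\xi),\qquad\chi_\ell=\chi(\ell\xi)-\chi(2\ell\xi)\quad(1<\ell<T),\qquad\chi_T=\chi(T\xi).
\]
In both cases $\sum_{1\le\ell\le T}\chi_\ell=1$. Let $U_\ell$ denote either of the operators
\[
\chi_\ell(D)\la D\ra^{-n-1}\cos((t-1)|D|),\qquad\chi_\ell(D)\la D\ra^{-n-1}\frac{\sin((t-1)|D|)}{|D|}.
\]
On $S_T$, the free wave $u_0$ is a sum of two expressions of the form
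\begin{equation}\label{decomp}
\sum_{1\le\ell\le T}U_\ell h_\ell,\qquad|h_\ell|\lesssim v_\ell .
\end{equation}
Here $h_1$ is $\la D\ra^{n+1}f$ or $\la D\ra^{n+1}g$, and $h_\ell=\chi(\ell D/2)h_1$ for $\ell>1$. The bound on $h_\ell$ holds because the kernel of $\la D\ra^{-n-1}$ is bounded and rapidly decreasing. The two expressions are treated in the same way.

\begin{lem}\label{free}
Let $1\le\ell\le T$.

{\rm(i)} For $2\le q\le q_c$,
\[
\|U_\ell h\|_{L^q(S_T)}\lesssim\ell\,T^{1/2}(\ell T)^{-\frac{n+1}2(\frac12-\frac1q)}\|h\|_{L^2}.
\]

{\rm(ii)} Suppose that $|h|\le N$ and $N(y)\lesssim\la(y-y')/\ell\ra^{2(n+1)}N(y')$ for all $y,y'$. Then on $S_T$,
\[
|U_\ell h(t,x)|\lesssim(\ell T)^{-\frac{n-1}2}\int_{A_\ell(t,x)}N(y)\,dy .
\]
\end{lem}

\begin{proof}
The symbol of $U_\ell$ is $O(\ell)$, which gives (i) for $q=2$. For $q=q_c$ the asserted constant is $\ell^{1/2}$. It follows from \eqref{stri} when $\ell<T$, and from the Sobolev and Bernstein inequalities when $\ell=T$. We interpolate for the remaining $q$.

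For (ii), the convolution kernel of $U_\ell$ is bounded by
\[
C(\ell T)^{-\frac{n-1}2}\la(t-|x|)/\ell\ra^{-3(n+1)} .
\]
If $1<\ell<T$, this is \eqref{sp}, rescaled. If $\ell=1<T$, we sum \eqref{sp} over dyadic frequencies, and the factor $\la D\ra^{-n-1}$ makes the sum converge. If $\ell=T>1$, the symbol is a smooth bump function at scale $1/T$ of height $O(T)$. If $\ell=T=1$, the bound follows from the decay of the kernel of $\la D\ra^{-n-1}$, the integrability of the symbol, and finite propagation speed.

For each $y$, the set $A_\ell(t,x)$ contains a ball of radius $\ell/2$ whose center is within $\ell+\bigl|t-|x-y|\bigr|$ of $y$. Consequently
\[
\Bigl\la\frac{t-|x-y|}\ell\Bigr\ra^{-3(n+1)}N(y)\lesssim\ell^{-n}\int_{A_\ell(t,x)}\Bigl\la\frac{y-y'}\ell\Bigr\ra^{-n-1}N(y')\,dy' .
\]
Integration in $y$ gives (ii).
\end{proof}

\subsection{Main estimate}
We shall iterate in spaces with norms
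\[
\|v\|_{X_\pm}=\|v\|_{a,\beta_\pm,p+1}.
\]
Two exponents $\beta_\pm$ are needed only when $b=1/r$.

\begin{lem}\label{key}
There are $\beta_\pm>\frac1{p+1}$ and $\sigma$, depending only on $n,p,r$, such that Theorem \ref{wStri} applies with
\begin{equation}\label{choice}
(\alpha,\beta_1,\beta_2,q)=(a,\beta_-,p\beta_\pm,p+1)
\end{equation}
and the following holds. There is an admissible weight $\omega$, which is bounded on each $S_T$ and has $C_0=C_0(n,p,r)$, and a decomposition $u_0=u^++u^-$ with
\[
\|u^+\|_{X_+}+\|u^-\|_{X_-}\lesssim\ve_0 .
\]
\end{lem}

By homogeneity we take $\ve_0=1$ in the proof. We begin with the exponents. Let
\[
\beta^*=\frac1{p-1}-\frac{n-1}{2(p+1)},\qquad\tilde q=\max\{p+1,r'\},\qquad e=\frac1{r'}-\frac1{\tilde q}\ge0 .
\]
Each of the inequalities $b<\beta^*$ and $\beta^*<1/p$ is equivalent to $p>p_c$. Each of $\frac1{p+1}<\frac a{n+1}$ and $\frac a{n+1}<\beta^*$ is equivalent to $p<\frac{n+3}{n-1}$. It follows that \eqref{hyp} holds for $(\alpha,\beta_1,\beta_2,q)=(a,\beta,p\beta,p+1)$ whenever
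\begin{equation}\label{range}
\max\Bigl\{b,\frac a{n+1}\Bigr\}<\beta<\beta^* .
\end{equation}

We claim that if $r'\le p+1$, so that $e=\frac1{r'}-\frac1{p+1}$, then
\begin{equation}\label{three}
b+\frac{n-1}2e<\beta^*,\qquad b+\frac{n+1}2e<\frac1r,\qquad\frac a{n+1}+e<\frac1r .
\end{equation}
The first inequality is equivalent to $a<(n-1)/r$, which holds because $a\le n/r-1$ and $r>1$. For the second, $s\ge0$ gives $b\le\frac nr-\frac{n+1}2$, so it suffices that $\frac{n-3}r<\frac{n+1}{p+1}$. This follows from $\frac1r\le\frac p{p+1}$ and $(n-3)p<n+1$. For the third, we use $a\le n/r-1$ and $\frac1{p+1}>\frac1{q_c}$ to get
\[
\frac a{n+1}+e<\frac12-\frac1{(n+1)r}<\frac1r .
\]
This proves the claim. If instead $r'>p+1$, then $e=0$, and \eqref{three} holds provided that $b<1/r$.

\begin{proof}[Proof of Lemma \ref{key} when $b<1/r$]
By \eqref{three}, we can fix $\beta$ with
\[
\max\Bigl\{b+\frac{n-1}2e,\ \frac a{n+1}\Bigr\}<\beta<\min\Bigl\{\beta^*,\ \frac1r-e\Bigr\}.
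\]
We take $\beta_\pm=\beta$, $u^+=0$, and $\omega=t^{-n}M$. Set $\kappa=\beta-1/\tilde q$ and $\theta=2/r'$, so that $0<\kappa<1-\theta$. We choose $\sigma$ close enough to $1$ for Theorem \ref{wStri}, and so that
\[
\delta:=\frac1{\tilde q}+\sigma\kappa-\frac{n-1}2e-b>0 .
\]

For $y\in A_\ell(t,x)$ we have $w_y(t,x)\ge(T/\ell)^\sigma$. Thus
\[
\int_{A_\ell(t,x)}v_\ell^r\,dy\le\mu(A_\ell(t,x))\le\min\bigl\{1,(\ell/T)^\sigma M\bigr\}\le\bigl((\ell/T)^\sigma M\bigr)^{\frac\kappa{1-\theta}} .
\]
By \eqref{slow}, Lemma \ref{free}(ii) applies with $N=v_\ell^r$. It gives
\[
\bigl\|M^{-\frac\kappa{1-\theta}}U_\ell h\bigr\|_{L^\infty(S_T)}\lesssim(\ell T)^{-\frac{n-1}2}(\ell/T)^{\frac{\sigma\kappa}{1-\theta}}\|v_\ell^{-r}h\|_{L^\infty}.
\]
We interpolate this with Lemma \ref{free}(i) at $q=\theta\tilde q$. This exponent lies in $[2,p+1]$ and satisfies $\theta(\frac12-\frac1q)=e$. Since $r(1-\theta)=2-r$, we obtain
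\[
\|M^{-\kappa}U_\ell h\|_{L^{\tilde q}(S_T)}\lesssim(\ell T)^{-\frac{n-1}2(1-\theta)-\frac{n+1}2e}\,(\ell T^{1/2})^\theta\,(\ell/T)^{\sigma\kappa}\,\|v_\ell^{r-2}h\|_{L^{r'}} .
\]
For $h=h_\ell$, the last norm is $\lesssim\|v_\ell\|_{L^r}^{r-1}\le1$. To pass to \eqref{norm}, we multiply by $T^{a-n\beta-1/\tilde q+n\kappa}=T^{a-(n+1)/\tilde q}$. The total power of $T$ is then $-\delta$, and that of $\ell$ is $\delta-s$. That is,
\[
T^{a-n\beta-1/\tilde q}\|\omega^{-\kappa}U_\ell h_\ell\|_{L^{\tilde q}(S_T)}\lesssim(\ell/T)^\delta\ell^{-s}.
\]
As $s\ge0$, the sum over $1\le\ell\le T$ is bounded. We conclude by \eqref{mono}.
\end{proof}

\subsection{The borderline case}
When $b=1/r$, the preceding argument has no room left. We split each $h_\ell$ at a height that depends on the scale, as in the proof of the Marcinkiewicz theorem (compare \cite{CDDD}), and we add thin shells to the weight.

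\begin{proof}[Proof of Lemma \ref{key} when $b=1/r$]
The second inequality in \eqref{three} shows that $r'>p+1$. Also $\frac a{n+1}<b<\beta^*$. Hence all of the conditions \eqref{hyp} except the last hold at $(\beta_1,\beta_2,q)=(b,pb,p+1)$. We choose $1<r_-<r<r_+<2$ close to $r$, with $r_+'>p+1$, and put $\beta_\pm=1/r_\pm$. Then $\beta_->b$, and \eqref{hyp} holds for \eqref{choice}. We fix $\sigma$ accordingly.

For a given $T$ and $1\le\ell\le T$, let
\[
H_\ell=(T\ell^{n-1})^{-1/r},\qquad m_\ell=\min\bigl\{(v_\ell/H_\ell)^{r_-},(v_\ell/H_\ell)^{r_+}\bigr\}.
\]
Since $v_\ell\le G^*$ and the $H_\ell$ form a geometric sequence,
\begin{equation}\label{sumN}
\sum_\ell H_\ell^rm_\ell\le\sum_\ell\min\bigl\{H_\ell^{r-r_-}(G^*)^{r_-},H_\ell^{r-r_+}(G^*)^{r_+}\bigr\}\lesssim(G^*)^r .
\end{equation}
Therefore the weight defined on $S_T$ by
\[
\omega=t^{-n}M+T^{1-n}\sum_{1\le\ell\le T}\frac1\ell\int_{A_\ell(t,x)}H_\ell^rm_\ell\,dy
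\]
is admissible. It is also bounded there.

Consider the operator $Vz=\sum_\ell U_\ell(H_\ell z_\ell)$. We regard $z=(z_\ell(y))$ as a function of $(\ell,y)$, with the measure $H_\ell^r\,dy$. The relation $b=1/r$ gives
\[
H_\ell(\ell T)^{\frac{n+1}2}=\ell^{-s}T^{n-a}\le T^{n-a}.
\]
If $|z_\ell|\le m_\ell$, then \eqref{slow} and Lemma \ref{free}(ii) yield
\[
|U_\ell(H_\ell z_\ell)|\lesssim H_\ell(\ell T)^{\frac{n+1}2}\cdot\frac{T^{1-n}}\ell\int_{A_\ell(t,x)}H_\ell^rm_\ell\,dy .
\]
Summing over $\ell$, we get
\[
\|\omega^{-1}Vz\|_{L^\infty(S_T)}\lesssim T^{n-a}\|z/m\|_{L^\infty}.
\]
On the other hand, the supports of the $\chi_\ell$ have bounded overlap, so
\[
\|Vz\|_{L^2(S_T)}^2\lesssim T\sum_\ell\ell^2H_\ell^2\int|z_\ell|^2dy\le T^{n+1-2a}\sum_\ell\int|z_\ell|^2H_\ell^r\,dy .
\]
Interpolation between the last two bounds, with parameter $2/r_\pm'$, gives
\[
T^{a-n\beta_\pm-1/r_\pm'}\bigl\|\omega^{1/r_\pm'-\beta_\pm}Vz\bigr\|_{L^{r_\pm'}(S_T)}\lesssim\Bigl(\sum_\ell\int\bigl|m_\ell^{1-2/r_\pm}z_\ell\bigr|^{r_\pm'}H_\ell^r\,dy\Bigr)^{1/r_\pm'} .
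\]
Write $h_\ell/H_\ell=z_\ell^-+z_\ell^+$, where $z_\ell^-$ is supported in $\{v_\ell>H_\ell\}$ and $z_\ell^+$ in the complement. Then $|z_\ell^\pm|\lesssim m_\ell^{1/r_\pm}$. For $z=z^\pm$, the integrand on the right is thus $\lesssim m_\ell H_\ell^r$, and the right side is bounded by \eqref{sumN}. We take $u^\pm=Vz^\pm$ on $S_T$ and apply \eqref{mono}.
\end{proof}

\subsection{Global existence}
We can now finish the proof of Theorem \ref{exist}. Since $pa=a+2$, the definition \eqref{norm} gives
\[
\bigl\||w|^p\bigr\|_{a+2,\,p\beta_\pm,\,(p+1)/p}=\|w\|_{X_\pm}^p .
\]
Suppose that $|F|\le\sum_i|w_i|^p$, a finite sum in which each $w_i$ lies in $X_+$ or $X_-$. Splitting $F$ in proportion to the $|w_i|^p$ and applying Theorem \ref{wStri}, we find that
\begin{equation}\label{nonlin}
\|KF\|_{X_-}\lesssim\sum_i\|w_i\|^p ,
\end{equation}
where each $w_i$ is measured in its own space.

Let $\Phi(w)=KF_p(u_0+w)$, and let $B$ be the closed ball of radius $\ve_0$ in the Banach space $X_-$. By \eqref{nonlin} and Lemma \ref{key},
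\[
\|\Phi(w)\|_{X_-}\lesssim\ve_0^p,\qquad w\in B .
\]
For $w,\tilde w\in B$ and $\lambda>0$, \eqref{Fp} and Young's inequality give
\[
|F_p(u_0+w)-F_p(u_0+\tilde w)|\lesssim\lambda\bigl(|u^+|^p+|u^-|^p+|w|^p+|\tilde w|^p\bigr)+\lambda^{1-p}|w-\tilde w|^p .
\]
We apply \eqref{nonlin} with $\lambda=\|w-\tilde w\|_{X_-}/\ve_0$ and obtain
\[
\|\Phi(w)-\Phi(\tilde w)\|_{X_-}\lesssim\ve_0^{p-1}\|w-\tilde w\|_{X_-}.
\]
The constants are independent of the data. So $\Phi$ is a contraction on $B$ when $\ve$ is small, and its fixed point yields a solution $u=u_0+w$. Finally $X_\pm\subset L^{p+1}(S_T)$, because $\omega$ is bounded on $S_T$ and $\beta_\pm>\frac1{p+1}$. \qed

\section{Nonexistence of global solutions}

It remains to show that each condition in \eqref{cond2} is necessary.

\begin{thm}\label{nonexist}
Let $b\ge0$, and suppose that one of the conditions \eqref{cond2} fails. For every $k$ and $\ve>0$ there is a nonnegative $g\in C_0^\infty(\R^n)$ with $\|g\|_{W^{k,r}}\lesssim\ve$ such that $\Box u=|u|^p$ has no global solution with data $(0,g)$.
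\end{thm}

Only the third condition is new. The second comes from the familiar test function argument \cite{MP}. The first is the known blow-up for $p\le p_c$, of which we include a short proof that applies to our class of solutions. It follows the method of \cite{ZH} and \cite{ISW}.

\subsection{Setting}
Suppose that $u$ is a global solution with data $(0,g)$, where $g\ge0$ is supported in $\{|x|\le2R\}$ and $R\ge1$. By Lemma \ref{uniq}, $u$ vanishes where ${\rm dist}(x,{\rm supp}\,g)>t$. Thus
\[
\int g\,\varphi(0,\cdot)\,dx+\iint|u|^p\varphi\,dx\,dt=\iint u\,\Box\varphi\,dx\,dt
\]
for every $\varphi$ that is $C^2$ near the support of $u$ and vanishes for large $t$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The choice $\varphi=\zeta(t/2R)^{2p'}$ satisfies $|\Box\varphi|\lesssim R^{-2}\varphi^{1/p}$. Since $2p'=a+2$, the inequalities of H\"older and Young give
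\begin{equation}\label{apriori}
\int g\,dx+\int_0^{2R}\!\!\int|u|^p\,dx\,dt\lesssim R^{n-1-a}.
\end{equation}
If $\Box\Psi=0$ near the support of $u$, the choice $\varphi=\zeta(t/R)\Psi$ gives
\begin{equation}\label{pair}
\int g\,\Psi(0,\cdot)\,dx+\iint\zeta(t/R)|u|^p\Psi\le\frac CR\int_R^{2R}\!\!\int|u|\Bigl(|\partial_t\Psi|+\frac{|\Psi|}R\Bigr)dx\,dt .
\end{equation}

We need a free wave that is nonnegative inside a light cone and is concentrated near its boundary. Take a nonnegative function in $C_0^\infty(\R)$ that is positive on $[-1,1]$. Modify it on $(-3,-2)$ so that its moments of order at most $3n$ vanish, and call the result $h$. Set
\[
\psi(t,x)=\int_{\Sp^{n-1}}h(t-x\cdot\nu)\,d\nu .
\]
Then $\Box\psi=0$. Moreover $\psi\ge0$ for $|x|\le t+1$, and $\psi(0,x)\gtrsim1$ for $|x|\le1$. Up to a constant, $\psi$ equals $\sum_\pm\int e^{i(x\cdot\xi\pm t|\xi|)}\hat h(\pm|\xi|)|\xi|^{1-n}d\xi$, and $\hat h$ vanishes to order $3n+1$ at the origin. Summing \eqref{sp} over dyadic frequencies, we obtain
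\begin{equation}\label{psi}
|\psi|+|\partial_t\psi|\lesssim\la t\ra^{-\frac{n-1}2}\la t-|x|\ra^{-n-2},\qquad t\ge0 .
\end{equation}
Finally, we fix a nonzero $g_*\ge0$ in $C_0^\infty(\{|x|<1\})$.

\subsection{The first two conditions}
If $s<0$, we take $g=\ve R^{-n/r}g_*(x/R)$. Then \eqref{apriori} gives $\ve\lesssim R^s$, which is false for large $R$.

If $b\ge1/p$, we take $g=\ve g_*$. By \eqref{apriori},
\[
I(R):=R^{-(n-1-a)}\int_R^{2R}\!\!\int|u|^p\,dx\,dt\lesssim1 .
\]
We use \eqref{pair} with $\Psi=\psi$, which is nonnegative on the support of $u$. By \eqref{psi} and H\"older's inequality,
\[
\ve\lesssim R^{-1}\cdot I(R)^{1/p}R^{\frac{n+1}p-a}\cdot R^{\frac n{p'}-\frac{n-1}2}=I(R)^{1/p}R^{\frac1p-b}.
\]
This is impossible if $b>1/p$. If $b=1/p$, it shows that $I(R)\gtrsim\ve^p$ for all $R\ge1$. In that case, let $\varrho=n-1-a=\frac{n-1}2-\frac1p>0$ and
\[
\Psi(t,x)=\int_{\Sp^{n-1}}(t+2-x\cdot\nu)^{-\varrho}\,d\nu .
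\]
We have $\varrho<\frac{n-1}2<\varrho+1$. Hence, for $|x|\le t+1$,
\[
\Psi\approx(t+2)^{-\varrho},\qquad|\partial_t\Psi|+\frac{\Psi}{t+2}\lesssim(t+2)^{-\frac{n-1}2}(t+2-|x|)^{-1/p'} .
\]
Now \eqref{pair} with $R=2^J$ gives
\[
J\ve^p\lesssim\sum_{0\le j<J}I(2^j)\lesssim I(2^J)^{1/p}J^{1/p'}\lesssim J^{1/p'},
\]
which fails for large $J$.

\subsection{The third condition}
We may assume that $s\ge0$ and $b>1/r$. Then $\frac1r<\frac nr-\frac{n+1}2$, so $n\ge4$. Let $R$ be a large integer and $S=R^{1-2/n}/10$.

We claim that there are points $x_1,\dots,x_R$ in $\{|x|\le R\}$ such that $|x_i-x_j|\ge5S$ for $i\ne j$ and
\begin{equation}\label{overlap}
\sum_j\la t-|x-x_j|\ra^{-2}\lesssim\log R\qquad\text{for all }t\text{ and all }|x|\le4R .
\end{equation}
Choose the points independently and uniformly in the ball. The separation fails with probability at most $\frac12R^2(5S/R)^n<\frac12$. For \eqref{overlap}, it is enough that each shell
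\[
\{m\le|x-z|<m+1\},\qquad z\in\mathbb Z^n,\quad|z|\le5R,\quad m=0,1,\dots,6R,
\]
contain fewer than $J=\lceil\log R\rceil$ of the points. A given point lies in a given shell with probability at most $C/R$. So a given shell contains at least $J$ points with probability at most $\binom RJ(C/R)^J\le C^J/J!$. This decays faster than any power of $R$, and there are $O(R^{n+1})$ shells. The claim follows.

We now take
\[
g=\ve R^{-1/r}\sum_jg_*(x-x_j),\qquad\Psi=\sum_j\psi(t,x-x_j).
\]
The bumps have disjoint supports, so $\|g\|_{W^{k,r}}\approx\ve$. On the support of $u$, for $t\le2R$, \eqref{psi} and \eqref{overlap} give
\begin{equation}\label{Psi}
|\Psi|+|\partial_t\Psi|\lesssim\la t\ra^{-\frac{n-1}2}\log R .
\end{equation}
For $t\le S$, the support of $u$ lies in the union of the cones $\{|x-x_j|\le t+1\}$. In the $j$-th cone, the $j$-th term of $\Psi$ is nonnegative. By the separation and \eqref{psi}, the other terms have a sum that is $O(RS^{-n-2})=O(S^{-n})$. It follows that $\Psi(0,\cdot)\gtrsim1$ on the support of $g$. Using \eqref{Psi} for $t\ge S$, it also follows that
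\[
\Psi\ge-CS^{-\frac{n-1}2}\log R\qquad\text{on }{\rm supp}\,u\cap\{t\le2R\}.
\]
By \eqref{apriori} and H\"older's inequality, $\int_0^{2R}\!\int|u|\lesssim R^{n+1-a}$. Inserting these bounds and \eqref{apriori} into \eqref{pair}, we get
\begin{align*}
\ve R^{1-1/r}&\lesssim\Bigl(S^{-\frac{n-1}2}R^{n-1-a}+R^{-1-\frac{n-1}2}R^{n+1-a}\Bigr)\log R\\
&\lesssim\bigl(R^{\frac{n-1}n-b}+R^{1-b}\bigr)\log R .
\end{align*}
Thus $\ve\lesssim R^{1/r-b}\log R$, which is false for large $R$. This proves Theorem \ref{nonexist}, and with it Theorem \ref{main}. \qed

\end{document}
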